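\documentclass[reqno]{amsart}

\def\R{\mathbb{R}}
\def\d{{\mathrm d}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\re}{{\mathrm{e}}}
\newcommand*{\ri}{{\mathrm{i}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Convergence of optimal balance by nudging]%
{A short proof of quasi-convergence, and of convergence, for optimal
balance by backward-forward nudging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 34E13; Secondary 34B15, 37M21}

\begin{document}

\begin{abstract}
Optimal balance obtains a nearly slow state of a fast-slow system from
a boundary value problem in time in which the nonlinearity is switched
on gradually. In practice, this problem is solved by alternating
backward and forward integrations. For a model with strong gyroscopic
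forces, Masur, Mohamad, and Oliver showed that the iterates
quasi-converge: they end up algebraically or exponentially close to an
approximate slow manifold. We give a short, self-contained proof. Both
integrations are compared with a single slow curve by means of the
guiding center, and the defect of this curve is bounded by one
induction that serves both cases. The argument also shows that the
iterates converge, that the boundary value problem is uniquely
solvable, and that the exponent $\tfrac13$ in the exponential estimate
can be raised to $\tfrac12$. In the algebraic case we assume one more
derivative than the original statement lists, and we prove that the
estimate is false without it.
\end{abstract}

\maketitle

\section{Introduction}

Under a strong gyroscopic force, a typical motion consists of a fast
gyration and a slow drift. The states that are nearly free of gyration
form a slow manifold in the sense of MacKay \cite{MacKay}, which is
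described by an asymptotic series and need not be exactly invariant.
Optimal balance finds such states without evaluating the series. The
nonlinearity is ramped up over a time interval $[0,T]$, and one seeks
the trajectory that starts without fast motion and ends at a given
position, the basepoint.

The method is due to Vi\'udez and Dritschel \cite{VD}, who used it to
balance geophysical flows. Cotter \cite{Cotter} explained it in terms
of adiabatic invariance, building on \cite{CR}. For a
finite-dimensional model with time scale ratio $\eps$, Gottwald
\emph{et al.}\ \cite{GMO} proved that a solution of the boundary value
problem, if there is one, is balanced up to
$O(\exp(-c\,\eps^{-1/3}))$ when the potential is analytic and the ramp
is of Gevrey class~2 and flat at both ends.

Implementations such as \cite{MO,VD} integrate backward and forward in
turn and reset the boundary condition at each end. This is called
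backward-forward nudging, although it differs from the data
assimilation scheme of similar name \cite{AB,FTV}, which adds
relaxation terms to the equations. Masur \emph{et al.}\ \cite{MMO}
proved that, for the model of \cite{GMO} and small $T$, the iterates
approach the slow manifold up to an algebraically or exponentially
small residual. They pass to slow-fast variables, control the mismatch
of the two integrations by a Gronwall inequality for systems, and
carry a priori bounds from cycle to cycle. Their exponential case
rests on \cite{GMO}, where each term of the slow expansion is split
into ramp factors and potential factors, which are then bounded by
separate combinatorial and Cauchy estimates. Convergence of the
iterates and solvability of the boundary value problem remained open.
We are not aware of another proof of their result.

In this paper, we stay in the original variables and separate
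stability from accuracy. A change of velocity moves the position by
only $O(\eps)$ times as much, while a change of position moves the
velocity by at most $O(T/\eps)$ times as much. A nudging cycle
combines the two and so multiplies errors by $O(T)$. This needs only a
Lipschitz force and involves no expansion. The expansion serves just
to supply one comparison curve with a small defect, and a single
induction bounds that defect. No result of \cite{GMO} or \cite{MMO} is
used.

Several ingredients are borrowed. The expansion for the ramped system
and its matching at the end points come from \cite{GMO}. The form of
the recursion in Proposition~\ref{p.cycle} comes from \cite{MMO}. The
guiding center is classical \cite{Northrop}, as is the argument from
stability and consistency. Inductive Gevrey bounds followed by
truncation are standard in linear adiabatic theory \cite{EH,Nenciu},
and \cite{GMO} treats the ramp factors by a related combinatorial
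inequality.

One hypothesis of \cite{MMO} needs correction. The algebraic estimate
of order $n$ is stated there for a $C^n$ ramp and a $C^{n+1}$
potential, but the remainder in its proof contains one more derivative
of each. We assume these two derivatives and show that neither can be
dropped. Under the printed hypotheses we obtain order $n-1$, which is
then the best possible.

Sections~\ref{s.model} and~\ref{s.ob} set up the model and the
boundary value problem. Section~\ref{s.estimates} constructs the
comparison curve. Section~\ref{s.nudging} contains the stability
estimate and the main results: Theorems~\ref{t.alg} and~\ref{t.exp}
are the quasi-convergence theorems of \cite{MMO}, and
Theorem~\ref{t.conv} gives convergence. A brief discussion follows.
The counterexamples are in the appendix, on which no proof depends.

\section{The model}
\label{s.model}

The system studied in \cite{CR,GMO,MMO} is
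\begin{equation}
  \label{e.model}
  \dot q = p \,, \qquad \eps \, \dot p = Jp - \nabla V(q) \,,
\end{equation}
where $q,p \in \R^{2d}$, $\eps>0$, and $J$ is the standard symplectic
matrix. Since $J^\top=-J$ and $J^2=-I$, both $J$ and $\re^{tJ}$
preserve the Euclidean norm $\|\cdot\|$. The approximate slow manifold
of order $n$ is the graph of
\begin{equation}
  \label{e.G}
  G_n = \sum_{k=0}^n \eps^k \, g_k \,, \qquad
  g_0 = -J \nabla V \,, \qquad
  g_k = -J \sum_{i+j=k-1} Dg_i \, g_j \,,
\end{equation}
where $D$ is the derivative with respect to $q$.

Throughout, we fix $R>0$ and a basepoint $q^*$ with $\|q^*\| \leq R$.
The potential is at least $C^2$ on $B(0,2R)$. We write $K$ for the
closed ball of radius $3R/2$ about the origin and set
\begin{equation*}
  M = \sup_K \|\nabla V\| \,, \qquad L = \sup_K \|D^2 V\| \,.
\end{equation*}

\section{Optimal balance}
\label{s.ob}

A \emph{ramp} is a continuous function $\rho \colon [0,1] \to [0,1]$
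with $\rho(0)=0$ and $\rho(1)=1$. It satisfies the \emph{order
condition} of order $n \geq 0$ if
\begin{equation}
  \label{e.order}
  \rho^{(i)}(0) = \rho^{(i)}(1) = 0 \quad \text{for } 1 \leq i \leq n \,.
\end{equation}
It is of Gevrey class~2 if $\sup |\rho^{(i)}| \leq C^{i+1} \, i!^2$
for some $C$ and all $i$. Eliminating $p = \dot q$, we write the
ramped system on $[0,T]$ as
\begin{equation}
  \label{e.ramped}
  \eps \, \ddot q = J \dot q - h(q,t) \,, \qquad
  h(q,t) = \rho(t/T) \, \nabla V(q) \,.
\end{equation}
Optimal balance asks for the value $\dot q(T)$ of a solution with
\begin{equation}
  \label{e.bc}
  \dot q(0) = 0 \,, \qquad q(T) = q^* \,.
\end{equation}
The \emph{defect} of a $C^2$ curve $\bar q$ is the function $r$ defined
by
\begin{equation}
  \label{e.defect}
  \eps \, \ddot{\bar q} = J \dot{\bar q} - h(\bar q,t) + \eps \, r \,.
\end{equation}

Curves with small defect come from the ramped version of \eqref{e.G}
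introduced in \cite{GMO},
\begin{equation}
  \label{e.F}
  F_n = \sum_{k=0}^n \eps^k f_k \,, \quad
  f_0 = -Jh \,, \quad
  f_k = -J \Bigl( \partial_t f_{k-1}
        + \sum_{i+j=k-1} Df_i \, f_j \Bigr) \,.
\end{equation}
Suppose that $\rho \in C^{n+1}$ and $V \in C^{n+2}$, so that
$f_k \in C^{n+1-k}$. Collecting powers of $\eps$ gives
$\eps \, (\partial_t F_n + DF_n \, F_n) = JF_n - h + \eps \, r_n$ with
\begin{equation}
  \label{e.rn}
  r_n = \eps^n \, \partial_t f_n
  + \sum_{i=0}^n \sum_{j=n-i}^n \eps^{i+j} \, Df_i \, f_j \,.
\end{equation}
Hence a solution of $\dot{\bar q} = F_n(\bar q,t)$ has defect
$r_n(\bar q,t)$.

By induction, $f_k$ is a polynomial in
$\rho(t/T), \dots, \rho^{(k)}(t/T)$ whose coefficients do not depend
on $\rho$. Under \eqref{e.order}, $\rho$ agrees to order $n$ with the
constant $0$ at the left end point and with the constant $1$ at the
right one. For these constants, \eqref{e.F} yields $f_k=0$ and
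$f_k=g_k$, respectively. Therefore,
\begin{equation}
  \label{e.ends}
  F_n(\cdot,0) = 0 \,, \qquad F_n(\cdot,T) = G_n \,.
\end{equation}

\section{Remainder estimates}
\label{s.estimates}

Let $|f|_\ell$ be the supremum over $K \times [0,T]$ of all
$\|\partial_1 \cdots \partial_\ell f\|$, where each $\partial_i$ is
either $T \partial_t$ or the derivative in $q$ along a constant unit
vector. We work under the hypothesis that $\rho \in C^{n+1}$,
$V \in C^{n+2}$, and
\begin{equation}
  \label{e.H}
  |f_0|_\ell \leq A^{\ell+1} \, \ell!^2
  \quad \text{for } 0 \leq \ell \leq n+1 \,.
\end{equation}
In particular, $M \leq A$ and $L \leq A^2$. Since
\begin{equation*}
  |f_0|_\ell \leq \max_{i+j=\ell} \,
  \sup_{[0,1]} |\rho^{(i)}| \, \sup_K \|D^{j+1} V\| \,,
\end{equation*}
\eqref{e.H} always holds with some $A$ that is independent of $T$. If
$\rho$ is of Gevrey class~2 and $V$ is analytic, then
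$\sup_K \|D^{j+1}V\| \leq C^{j+1} j!$ for some $C$. As
$i! \, j! \leq (i+j)!$, one value of $A$ then serves for every $n$.

\begin{lemma} \label{l.coeff}
Assume \eqref{e.H} and $2AT \leq 1$. Then, for $k \leq n$ and
$k+\ell \leq n+1$,
\begin{equation*}
  |f_k|_\ell \leq A^{\ell+1} \, (2A/T)^k \, (k+\ell)!^2 \,.
\end{equation*}
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being \eqref{e.H}. Let
$k \geq 1$ and $N=k+\ell$. By \eqref{e.F}, the Leibniz rule, and the
induction hypothesis,
\begin{align*}
  |f_k|_\ell
  & \leq \frac1T \, |f_{k-1}|_{\ell+1}
    + \sum_{j=0}^{k-1} \sum_{a=0}^\ell \binom{\ell}{a} \,
      |f_{k-1-j}|_{\ell-a+1} \, |f_j|_a \\
  & \leq A^{\ell+1} \Bigl( \frac{2A}T \Bigr)^{k-1} N!^2 \,
    \biggl[ \frac AT + A^2 \sum_{j=0}^{k-1} \sum_{a=0}^\ell
      \binom{\ell}{a} \binom{N}{j+a}^{-2} \biggr] \,.
\end{align*}
Vandermonde's identity gives
$\sum_{j+a=\nu} \binom{\ell}{a} \leq
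\sum_{j+a=\nu} \binom kj \binom{\ell}{a} = \binom N\nu$. So the double
sum is at most
$\sum_{\nu=0}^{N-1} \binom N\nu^{-1} \leq 1 + (N-1)/N < 2$, and the
bracket is at most $A/T + 2A^2 \leq 2A/T$.
\end{proof}

From now on, we abbreviate
\begin{equation*}
  \sigma = 2A \, (n+1)^2 \, \frac\eps T \,, \qquad
  \Sigma = \sum_{k=0}^n \sigma^k \,.
\end{equation*}

\begin{lemma} \label{l.curve}
Assume \eqref{e.order}, \eqref{e.H}, and
$2A \Sigma T \leq \min\{1,R\}$. Then $\|G_n(q^*)\| \leq A\Sigma$, and
there is a $C^2$ curve $\bar q \colon [0,T] \to K$ that satisfies
\eqref{e.bc} and $\dot{\bar q}(T) = G_n(q^*)$, with defect
\begin{equation*}
  \int_0^T \|r\| \, \d t \leq (n+2) \, A^2 \sigma^n \,.
\end{equation*}
\end{lemma}

\begin{proof}
For $k \leq n$ we have $(k+1)! \leq (n+1)^k$, so Lemma~\ref{l.coeff}
gives $\eps^k |f_k|_\ell \leq A^{\ell+1} \sigma^k$ for $\ell=0,1$.
Thus $|F_n|_0 \leq A \Sigma$. Since $A \Sigma T \leq R/2$, the
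solution of $\dot{\bar q} = F_n(\bar q,t)$ with $\bar q(T)=q^*$ exists
on $[0,T]$ and stays in $K$. Its end velocities, and the bound on
$G_n(q^*)$, follow from \eqref{e.ends}. Finally, by \eqref{e.rn},
\begin{equation*}
  T \, |r_n|_0
  \leq A^2 \sigma^n + (n+1) \, T A^3 \sigma^n \, \Sigma
  \leq (n+2) \, A^2 \sigma^n \,. \qedhere
\end{equation*}
\end{proof}

\section{The nudging scheme}
\label{s.nudging}

The scheme starts from a guess $p_0 \in \R^{2d}$. Given $p_m$, let
$q_m^-$ and $q_m^+$ solve \eqref{e.ramped} with
\begin{equation*}
  q_m^-(T) = q^* \,, \quad \dot q_m^-(T) = p_m
  \qquad \text{and} \qquad
  q_m^+(0) = q_m^-(0) \,, \quad \dot q_m^+(0) = 0 \,.
\end{equation*}
The next iterate is $p_{m+1} = \dot q_m^+(T)$.

For $q \notin K$, we redefine $h(q,t)$ as its value at the nearest
point of $K$. Then $h$ is bounded by $M$ and $L$-Lipschitz in $q$ on
all of $\R^{2d}$, so every iterate is defined. Lemma~\ref{l.confine}
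will show that the scheme never sees this modification. We write
$\|\cdot\|_\infty$ for the supremum norm on $[0,T]$.

\begin{lemma} \label{l.linear}
Let $\eps \, \ddot u = J \dot u - b$ on $[0,T]$ with $b$ continuous,
and set $\beta = \int_0^T \|b\| \, \d t$. Then, for any
$s,s' \in [0,T]$,
\begin{equation*}
  \eps \, \|\dot u\|_\infty \leq \eps \, \|\dot u(s')\| + \beta \,,
  \qquad
  \|u\|_\infty \leq \|u(s)\| + 2\eps \, \|\dot u(s')\| + 3\beta \,.
\end{equation*}
\end{lemma}

\begin{proof}
The co-rotating velocity and the guiding center satisfy
\begin{equation}
  \label{e.identities}
  \frac{\d}{\d t} \bigl( \eps \, \re^{-tJ/\eps} \, \dot u \bigr)
  = - \re^{-tJ/\eps} \, b \,, \qquad
  \frac{\d}{\d t} \bigl( u + \eps J \dot u \bigr) = -Jb \,.
\end{equation}
The first identity gives the first bound. The second gives
$\|u\|_\infty \leq \|u(s)\| + 2\eps \, \|\dot u\|_\infty + \beta$,
into which we insert the first bound.
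\end{proof}

\begin{lemma} \label{l.confine}
If $\eps \leq T$, $\max\{M, \|p_0\|\} \leq P$, and $16PT \leq R$, then
all $q_m^\pm$ stay in $K$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l.linear} to $u = q_m^\pm - q^*$, for which
$\beta \leq PT$. The forward step gives $\eps \|p_{m+1}\| \leq PT$,
and $\eps \|p_0\| \leq PT$ by assumption. Hence
$\|q_m^- - q^*\|_\infty \leq 5PT$, and then
$\|q_m^+ - q^*\|_\infty \leq 8PT \leq R/2$.
\end{proof}

\begin{lemma} \label{l.stable}
Let $6LT \leq 1$. Let $q$ solve \eqref{e.ramped}, let $\bar q$ have
defect $r$, and set $u = q - \bar q$ and
$\eta = \int_0^T \|r\| \, \d t$. For any $s,s' \in [0,T]$, writing
$\omega = \|u(s)\| + 2\eps \, \|\dot u(s')\|$, we have
\begin{subequations}
\begin{align}
  \|u\|_\infty & \leq 2\omega + 6\eps\eta \,, \label{e.pos} \\
  \eps \, \|\dot u\|_\infty
  & \leq \eps \, \|\dot u(s')\| + 2LT\omega + 2\eps\eta \,.
  \label{e.vel}
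\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Lemma~\ref{l.linear} applies with
$b = h(q,t) - h(\bar q,t) + \eps r$, so that
\begin{equation*}
  \beta \leq LT \, \|u\|_\infty + \eps\eta
  \leq LT \, (\omega + 3\beta) + \eps\eta \,.
\end{equation*}
Thus $\beta \leq 2LT\omega + 2\eps\eta$. Insert this into the two
bounds of Lemma~\ref{l.linear}.
\end{proof}

We now compare both halves of a cycle with the curve from
Lemma~\ref{l.curve}. Let $w_m = p_m - G_n(q^*)$.

\begin{proposition} \label{p.cycle}
Assume \eqref{e.order}, \eqref{e.H}, and $\|w_0\| \leq S$. Set
$P = S + A\Sigma$ and suppose that
\begin{equation}
  \label{e.small}
  \eps \leq T \,, \qquad 16 \, T \max \{ A^2, P, P/R \} \leq 1 \,.
\end{equation}
Then all $q_m^\pm$ stay in $K$, and
\begin{equation}
  \label{e.recursion}
  \|w_{m+1}\| \leq \tfrac12 \, \|w_m\| + 3 \, (n+2) \, A^2 \sigma^n \,.
\end{equation}
In particular,
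$\limsup_{m \to \infty} \|w_m\| \leq 6 \, (n+2) \, A^2 \sigma^n$.
\end{proposition}

\begin{proof}
Lemma~\ref{l.curve} applies. It provides $\bar q$, with
$\eta \leq (n+2) A^2 \sigma^n$, and shows that $\|p_0\| \leq P$. As
$M \leq A \leq P$, Lemma~\ref{l.confine} applies too. Moreover,
$16LT \leq 1$.

Let $u^\pm = q_m^\pm - \bar q$. In the backward step, $u^-(T)=0$ and
$\dot u^-(T) = w_m$. So \eqref{e.pos} with $s=s'=T$ gives
\begin{equation*}
  \|u^-(0)\| \leq 4\eps \, \|w_m\| + 6\eps\eta \,.
\end{equation*}
In the forward step, $u^+(0) = u^-(0)$, $\dot u^+(0)=0$, and
$\dot u^+(T) = w_{m+1}$. So \eqref{e.vel} with $s=s'=0$ gives
\begin{equation*}
  \|w_{m+1}\| \leq \frac{2LT}\eps \, \|u^-(0)\| + 2\eta
  \leq 8LT \, \|w_m\| + (12LT+2) \, \eta
  \leq \tfrac12 \, \|w_m\| + 3\eta \,. \qedhere
\end{equation*}
\end{proof}

The two quasi-convergence theorems differ only in the choice of $n$.

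\begin{theorem}[Algebraic quasi-convergence] \label{t.alg}
Let $n \geq 0$ and $S>0$. Suppose that $\rho \in C^{n+1}([0,1])$
satisfies \eqref{e.order} and that $V \in C^{n+2}(B(0,2R))$. Then there
are $T_0 = T_0(\rho,V,n,R,S)>0$ and $C = C(\rho,V,n,R)$ such that,
whenever $0 < \eps \leq T \leq T_0$ and $\|p_0 - G_n(q^*)\| \leq S$,
\begin{equation}
  \label{e.alg}
  \limsup_{m \to \infty} \|p_m - G_n(q^*)\|
  \leq C \, \Bigl( \frac\eps T \Bigr)^n \,.
\end{equation}
\end{theorem}

\begin{proof}
Choose $A$ as in \eqref{e.H}. Since $\sigma \leq 2A(n+1)^2$, the sum
$\Sigma$ is bounded independently of $\eps$ and $T$. Hence
\eqref{e.small} holds for $T_0$ small enough, and
Proposition~\ref{p.cycle} gives \eqref{e.alg}.
\end{proof}

\begin{remark}
With $S=R$, this is \cite[Proposition~4 and Theorem~6]{MMO}, except
that the smoothness listed there is $\rho \in C^n$ and
$V \in C^{n+1}$. The remainder estimated there is $-r_n$, which
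contains $\rho^{(n+1)}$ and $D^{n+2}V$. If only the listed smoothness
is available, Theorem~\ref{t.alg} applies with $n-1$ in place of $n$.
As $G_n - G_{n-1} = \eps^n g_n$, it yields \eqref{e.alg} with exponent
$n-1$. The appendix shows that no larger exponent holds in that
generality.
\end{remark}

\begin{theorem}[Exponential quasi-convergence] \label{t.exp}
Let $S>0$. Suppose that $\rho$ is of Gevrey class~2 and satisfies
\eqref{e.order} for all $n$, and that $V$ is analytic on $B(0,2R)$.
Let $A$ be such that \eqref{e.H} holds for all $n$. Set
$n = \lfloor x \rfloor$, where either
\begin{equation*}
  \text{\rm (i)} \quad x = \Bigl( \frac{\gamma T}\eps \Bigr)^{1/3}
  \text{ with any fixed } \gamma>0 \,,
  \qquad \text{or} \qquad
  \text{\rm (ii)} \quad x = \Bigl( \frac{T}{48A\eps} \Bigr)^{1/2} \,.
\end{equation*}
Then there are $T_0 = T_0(A,\gamma,R,S)>0$ and $C = C(A,\gamma)$ such
that, whenever $0 < \eps \leq T \leq T_0$ and
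$\|p_0 - G_n(q^*)\| \leq S$,
\begin{equation*}
  \limsup_{m \to \infty} \|p_m - G_n(q^*)\| \leq C \, \re^{-x} \,.
\end{equation*}
\end{theorem}

\begin{proof}
We claim that $(6\sigma)^k \leq c$ for $0 \leq k \leq n$, with
$c = \re^{48A\gamma}$ in case (i) and $c=1$ in case (ii). This is
trivial for $n=0$. For $n \geq 1$, we have
$6\sigma \leq 48A \, n^2 \eps/T$. In case (ii), this is at most $1$.
In case (i), it is at most $48A\gamma/n$, so that
$(6\sigma)^k \leq (48A\gamma)^k/k! \leq c$.

It follows that $\Sigma \leq 2c$, so \eqref{e.small} holds for $T_0$
small enough. It also follows that
$(n+2) \, \sigma^n \leq 2c \, 3^{-n} \leq 2c \, \re^{1-x}$. Now apply
Proposition~\ref{p.cycle}.
\end{proof}

\begin{remark}
Case (i) contains \cite[Proposition~5 and Theorem~7]{MMO}, whatever
the value of the constant in the truncation order used there. That
order is proportional to $(T/\eps)^{1/3}$, as in the proof of
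\cite[Lemma~2]{MMO}; the formula in the statement of that lemma is a
misprint. Case (ii) improves the exponent to $\tfrac12$.
\end{remark}

This completes the proof of quasi-convergence. Applied to exact
solutions, the same stability estimate shows that the upper limits in
both theorems are limits.

\begin{theorem}[Convergence] \label{t.conv}
Let $\rho$ be any ramp and $V \in C^2(B(0,2R))$. Suppose that
$\eps \leq T$, $16LT \leq 1$, and $16T \max\{M,\|p_0\|\} \leq R$. Then
\eqref{e.ramped} and \eqref{e.bc} have exactly one solution $q$ with
values in $K$, and $p_\infty = \dot q(T)$ satisfies
\begin{equation*}
  \|p_m - p_\infty\| \leq (8LT)^m \, \|p_0 - p_\infty\| \,.
\end{equation*}
\end{theorem}

\begin{proof}
Let $\Phi$ be the map $p_m \mapsto p_{m+1}$ on $\R^{2d}$, and let
$u^\pm$ be the differences of the curves in the cycles started at $a$
and $a'$. As in Proposition~\ref{p.cycle}, now with $\eta=0$,
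\begin{equation*}
  \|\Phi(a) - \Phi(a')\| \leq \frac{2LT}\eps \, \|u^-(0)\|
  \leq 8LT \, \|a-a'\| \,.
\end{equation*}
So $\Phi$ is a contraction, and $p_m$ tends to its fixed point
$p_\infty$ at the stated rate. The curves $q^\pm$ of the cycle started
at $p_\infty$ are limits of the $q_m^\pm$, so they lie in $K$ by
Lemma~\ref{l.confine}. They have the same position at $t=0$ and the
same velocity at $t=T$. By \eqref{e.pos} with $s=0$ and $s'=T$, they
coincide, and this common curve satisfies \eqref{e.bc}. Uniqueness is
\eqref{e.pos} with $s=T$ and $s'=0$.
\end{proof}

\section{Discussion}

The ramp plays no part in the convergence of the scheme, which is
governed by the product $LT$. Its smoothness and its order conditions
only determine how close the limit is to the slow manifold. There is
also a direct stopping criterion, since \eqref{e.pos} with $s=0$ and
$s'=T$ bounds the basepoint mismatch by
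$\|q_m^+(T) - q^*\| \leq 4\eps \, \|p_{m+1}-p_m\|$.

It is suggested in \cite[Section~6]{MMO} that the fast phases may be
too sensitive to allow more than quasi-convergence.
Theorem~\ref{t.conv} shows that this is not so for \eqref{e.model}.
Our argument does use that the force is Lipschitz and that $J$ is
constant, so that the difference of two solutions obeys an equation
with the same fast part. It covers neither the shallow water equations
nor time discretization, and so it does not explain the stagnation of
the iteration observed in \cite{MO}.

\section*{Appendix}

Let $n \geq 1$. We show that \eqref{e.alg} can fail as $\eps \to 0$,
for arbitrarily small fixed $T$, if $\rho$ is only $C^n$ or if $V$ is
only $C^{n+1}$. Take $d=1$, $q=(x,y)$, $q^*=0$, and $R=1$. Let
$e_1,e_2$ be the coordinate vectors, and let $\rho_0$ be a smooth ramp
that satisfies \eqref{e.order} for all $n$ and has $0<\rho_0<1$ on
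$(0,1)$.

\subsection*{The ramp}
For $V=x$, we have $G_n = -Je_1$, and the equation for the velocity
does not involve $q$. Variation of constants and one integration by
parts give, for all $m \geq 1$,
\begin{equation*}
  \|p_m - G_n(q^*)\|
  = \biggl| \int_0^1 \re^{\ri \xi \theta} \, \rho'(\theta) \,
    \d\theta \biggr| \,, \qquad \xi = \frac T\eps \,.
\end{equation*}
Choose a nonzero $\chi \in C_c^\infty((0,1))$ with $\chi \geq 0$. For
small $\delta>0$,
\begin{equation*}
  \rho(\theta) = \rho_0(\theta)
  + \delta \, \chi(\theta) \sum_{j \geq 1} j^{-2} \, 2^{-jn}
    \sin(2^j \theta)
\end{equation*}
is a $C^n$ ramp satisfying \eqref{e.order}. The Fourier transforms of
$\rho_0'$ and $\chi$ decay faster than any power. At $\xi=2^j$,
therefore, only the $j$th term contributes at leading order, and the
error is asymptotic to $\frac\delta2 \, j^{-2} \, \xi^{1-n} \int \chi$.
This is not $O(\eps^\alpha)$ for any $\alpha > n-1$.

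\subsection*{The potential}
Now let $\rho=\rho_0$ and fix $T \leq 1/24$. Let $X$ be the open subset
of $C^{n+1}(\overline{B(0,2)})$ defined by
$\sup \|\nabla V - e_1\| < \tfrac12$ and $\sup \|D^2V\| < 1$. For
$V \in X$ and $\eps \leq T$, Theorem~\ref{t.conv} gives the same limit
$p_\infty$ for all $\|p_0\| \leq \tfrac32$. This limit is continuous
in $V$ by \eqref{e.vel} with $s=T$ and $s'=0$, because the solution
for a nearby potential is a curve with small defect. Hence
\begin{equation*}
  X_k = \bigl\{ V \in X \colon
  \|p_\infty - G_n(0)\| \leq k \, \eps^n
  \text{ for all } \eps \leq T \bigr\}
\end{equation*}
is closed in $X$. We show that it has empty interior. Baire's theorem,
applied to all integers $k \geq 1$ and all $T=1/j$ with $j \geq 24$,
then yields a $V \in X$ for which \eqref{e.alg} fails at each of these
$T$.

Suppose the interior is not empty. Then it contains a smooth potential
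$V_1$. For this potential, let $\bar q = (\bar x, \bar y)$ solve
$\dot{\bar q} = F_n(\bar q,t)$ with $\bar q(T)=0$. As $\eps \to 0$,
this curve converges with all derivatives to a solution of
$\dot q = -\rho \, J \nabla V_1(q)$, for which $\dot y \neq 0$ on
$(0,T]$. Fix $\chi \in C_c^\infty((0,T))$ with $\chi \geq 0$ and
$\mu = \int_0^T \rho(t/T) \, \chi(t) \, \d t > 0$. For small $\eps$,
the function $\bar y$ takes each value in
$\bar y(\operatorname{supp} \chi)$ only once, and each derivative of
its inverse there is bounded uniformly in $\eps$. So there is a smooth
function $W(y)$, vanishing near $y=0$, with
\begin{equation*}
  W'(\bar y(t)) = \delta \, \eps^n \, \chi(t) \cos(t/\eps)
  \quad \text{on } [0,T] \,, \qquad
  \|W\|_{C^{n+1}} \leq C\delta \,,
\end{equation*}
where $C$ is independent of $\eps$ and $\delta$. Fix $\delta>0$ so
small that $V = V_1+W \in X_k$ for all small $\eps$.

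The value $G_n(0) = \dot{\bar q}(T)$ is the same for $V$ and $V_1$. By
\eqref{e.rn}, the defect of $\bar q$ with respect to $V$ satisfies
\begin{equation*}
  \eps \, r = \delta \, \eps^n \rho(t/T) \, \chi(t) \cos(t/\eps) \, e_2
  + O(\eps^{n+1}) \,.
\end{equation*}
Let $q$ solve \eqref{e.ramped} and \eqref{e.bc} for $V$, and let
$u = q - \bar q$. Then $u(T) = \dot u(0) = 0$, so \eqref{e.pos} gives
$\|u\|_\infty \leq 6 \, \delta\mu \, \eps^n + O(\eps^{n+1})$.
Integrating the first identity in \eqref{e.identities}, we obtain
\begin{align*}
  \eps \, \|p_\infty - G_n(0)\|
  & \geq \biggl\| \int_0^T \re^{-tJ/\eps} \, \eps \, r \, \d t \biggr\|
    - LT \, \|u\|_\infty \\
  & \geq \bigl( \tfrac12 - \tfrac14 \bigr) \, \delta\mu \, \eps^n
    - O(\eps^{n+1}) \,.
\end{align*}
For small $\eps$, this contradicts $V \in X_k$.

\end{document}
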